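# A constant-time rejection-free Monte Carlo method for hard-disk and hard-sphere systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We present a rejection-free Monte Carlo method for hard spheres in any fixed dimension $d$. It reproduces the time evolution of the standard Monte Carlo method exactly. Its expected cost per accepted move is bounded by a constant that does not depend on the number of particles, the density or the configuration. No free volume is evaluated. Instead, we enclose the complement of an arbitrary union of balls in explicit polytopes whose total volume is at most $2^d$ times larger. We also show that the moves of caged rattlers can be skipped without approximation. At distance $\varepsilon$ from a jammed packing with such rattlers, this gains a factor of at least order $\varepsilon^{-d}$ over every method that executes all accepted moves.

## I. Introduction

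Hard disks have served as a test of Monte Carlo (MC) methods since the work of Metropolis *et al.* [1]. In the standard method, a randomly selected particle is given a random displacement, which is undone if it creates an overlap. When this process models Brownian motion, the step length sets the unit of time and cannot be tuned to the density. Nearly all trials then fail in a dense system. Event-chain algorithms [2] avoid failed trials, but they follow a different dynamics.

A rejection-free Monte Carlo (RFMC) method keeps the dynamics and jumps from one accepted move to the next. Bortz, Kalos and Lebowitz [3] introduced it for discrete spins, and Muñoz *et al.* [4] extended it to continuous ones. Watanabe, Yukawa, Novotny and Ito [5] applied it to equal hard disks. They compute the area available to each disk, select a disk with a binary tree in $O(\log N)$ time, and find its new position by trials in a bounding rectangle. They measured a gain proportional to $\varepsilon^{-2}$, where $\varepsilon$ is the relative distance from close packing. Later they gave a mean-field argument for a gain $\varepsilon^{-d}$ in $d$ dimensions, with an implementation for disks only [6]. Guerra *et al.* [7] estimated the gain for soft particles.

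Some tools for going further are known. The logarithm in the selection step can be removed [8,9]. Free volumes can be computed exactly in three dimensions [10], although this does not provide a random point in them. In the plane, Mitchell [11] samples the complement of a union of disks through an exact decomposition into triangles and curved pieces. We know of no RFMC method for $d\ge3$ with a cost bound valid for all configurations. Moreover, a method that executes every accepted move gains only a bounded factor when a finite fraction of the particles are rattlers.

In this paper, we construct an RFMC method with constant expected cost per accepted move in every fixed dimension, for equal or unequal radii. The new ingredient is a polyhedral envelope of the allowed region. We then use the envelope to skip the moves of caged rattlers. All results are proved, and no simulations are reported.

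## II. Methodology

### A. A rejection-free method based on upper bounds

An RFMC method does not need exact rates. Upper bounds suffice if the excess is discarded, which is the thinning principle of Lewis and Shedler [12].

Write $|A|$ for the volume of a set $A$. A *sampler of weight $W$* for $A$ is a random procedure that returns either a point or nothing, such that

$$
\Pr(\text{a point in }S\text{ is returned})=\frac{|S\cap A|}{W}\tag{1}
$$

for every measurable $S$. Weight zero is allowed when $|A|=0$. A sampler succeeds with probability $|A|/W$, so the task is to keep this ratio bounded below however small or thin $A$ becomes.

We count operations on real numbers. Arithmetic, comparison, rounding, logarithms, exponentials and uniform random numbers have unit cost.

### B. Application to hard-sphere systems

Consider $N\ge2$ spheres with centers $x_i$ and radii $\sigma_i\in[\sigma_{\min},\sigma_{\max}]$ in a periodic box. One step of the standard method selects $i$ uniformly and proposes a point uniformly in $x_i+C$. The trial region $C$ is either the ball of radius $s$ about the origin, as in Ref. [5], or a fixed convex polytope inside that ball, such as a cube.

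We assume that $s,\sigma_{\max}\le\Lambda\sigma_{\min}$ and that the sides of the box exceed $10(s+\sigma_{\max})$. Unless stated otherwise, constants depend only on $d$, $\Lambda$ and the number of facets of $C$.

The *shadow* of particle $j$ is the open ball of radius $\sigma_i+\sigma_j$ about $x_j$. The allowed region $A_i$ is what remains of $x_i+C$ after the shadows of the other particles are removed. Only particles within $s+2\sigma_{\max}$ of $x_i$ contribute. Comparing volumes shows that there are at most $(4\Lambda)^d$ of them, and they are found with cell lists.

For each $A_i$ we maintain a sampler of weight $W_i\le|C|$. Put $W=\sum_iW_i$ and $q=W/(N|C|)$. The algorithm repeats the following steps.

1. Advance the time by $t_{\rm wait}=\lfloor\ln\xi/\ln(1-q)\rfloor+1$, with $\xi$ uniform on $(0,1)$. If $q=1$, advance it by one. If $q=0$, the system never moves again.
2. Select $i$ with probability $W_i/W$.
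3. Run the sampler of $A_i$. If it returns nothing, go to step 1.
4. Move $i$ to the returned point. Rebuild the samplers of all particles within $s+2\sigma_{\max}$ of its old or new position.

In the continuous-time version, each particle makes trials at unit rate and $t_{\rm wait}$ is exponential with rate $W/|C|$.

### C. Construction of an envelope

Let $P$ be a compact convex polytope. Let $A$ be the part of $P$ outside finitely many open balls with arbitrary centers $y_j$ and radii $R_j$. If there are no balls, the envelope is $P$. Otherwise put

$$
f_j(z)=|z-y_j|^2-R_j^2,\qquad \phi(z)=\min_jf_j(z),
$$

so that $A=\{z\in P:\phi(z)\ge0\}$. The sets $V_j=\{z\in P:f_j(z)=\phi(z)\}$ are convex polytopes, namely the cells of the power diagram [13] clipped to $P$.

Let $\mathcal V$ be the set of vertices $v$ of these cells that satisfy $\phi(v)\ge0$. For each vertex put $h_v(z)=\phi(v)-|z-v|^2$, and for $v\in\mathcal V$ define

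$$
\begin{aligned}
D_v&=\{z\in P:\ h_v(z)\ge h_w(z)\ \text{ for all }w\in\mathcal V\},\\
E_v&=\{z\in D_v:\ (z-y_j)\cdot(v-y_j)\ge R_j^2\ \text{ for all }j\}.
\end{aligned}\tag{2}
$$

All these inequalities are linear in $z$, so $E_v$ is a convex polytope. The second line replaces each sphere by the polar hyperplane of $v$ with respect to that sphere. The *envelope* of $A$ is $E=\bigcup_{v\in\mathcal V}E_v$.

We triangulate the $E_v$ and obtain their volumes from determinants. When the numbers of balls and facets are bounded, this takes a bounded number of arithmetic operations and comparisons, even by exhaustive enumeration. No assumption of general position is needed.

### D. Choosing a particle to move

Step 2 draws an index from $N$ changing weights whose ratios can be arbitrarily large. This can be done with $O(N)$ preparation, constant expected time per draw, and constant amortized expected time per change [8,9]. The Appendix gives a version for our model of computation, with its proof.

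### E. Finding a new position

**Polyhedral trial region.** Take $P=x_i+C$, with the shadows as the balls, and put $W_i=|E|$. Select a simplex of $E$ in proportion to its volume and draw a uniform point in it. Return the point if it lies in $A_i$.

**Spherical trial region.** We cannot simply circumscribe a polytope about $C$. It might include a cavity that is just out of reach and much larger than $A_i$. We use an inversion to turn the exterior of $C$ into one more ball.

Choose coordinates with $x_i=0$ and $s=1$. Fix a convex polytope $\Pi\subset C$ that contains the ball of radius $r$ about the origin, where $r^{4d}\ge1/2$. For $d=2$ the inscribed regular octagon suffices. Let $E$ be the envelope of $A_i\cap\Pi$.

For the rest of $A_i$, put $w=z/|z|^2$. Since the origin lies in no shadow, $p_j=|y_j|^2-R_j^2\ge0$. The condition $f_j(z)\ge0$ becomes

$$
p_j|w|^2-2y_j\cdot w+1\ge0.\tag{3}
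$$

If $p_j>0$, this excludes the open ball with center $y_j/p_j$ and radius $R_j/p_j$. If $p_j=0$, it defines a half-space. The condition $|z|\le1$ excludes the open unit ball. Let $P'$ be the intersection of $r^{-2}\Pi$ with the half-spaces, let $A'$ be the part of $P'$ outside the excluded balls, and let $E'$ be the envelope of $A'$.

The sampler has weight $W_i=|E|+|E'|$ and works as follows.

1. With probability $|E|/W_i$, draw $z$ uniformly in $E$ and return it if $z\in A_i$.
2. Otherwise draw $w$ uniformly in $E'$. If $|w|\ge1$ and $z=w/|w|^2\in A_i\setminus\Pi$, return $z$ with probability $|w|^{-2d}$.

If this weight exceeds $|C|$, we use an ordinary trial instead, which is a sampler of weight $|C|$.

### F. Skipping the moves of rattlers

Here time is continuous. Divide the particles into a backbone $B$ and a set $F$ of $N_F$ rattlers. For any particle $i$, let $G_i\supset A_i$ be its allowed region when the shadows of the rattlers are ignored. We call the rattlers *caged* if the following holds in every reachable configuration, for every $k\in F$:

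$$
A_k=G_k,\quad\text{and $G_k$ is unchanged when $k$ moves to any point of it.}\tag{4}
$$

For each rattler we store a position and the time $t_k$ at which it was valid. To *refresh* it at time $t$, build the sampler of $G_k$, of weight $W_k$, from the stored position. Step backward from $t$ by exponential intervals of rate $W_k/|C|$, and run the sampler after each interval. The first point returned is the new position. If $t_k$ is passed first, keep the stored position. Finally set $t_k=t$.

The backbone is simulated as in Sec. II B, with $G_i$ in place of $A_i$. When a sampler returns a point $z$ for particle $i$, refresh every rattler whose stored position is within $2s+2\sigma_{\max}$ of $x_i$ or $z$. The move is made if it overlaps none of these rattlers. To output a full configuration, refresh all rattlers.

Reading the randomness backward is borrowed from coupling from the past [14]. Evaluating positions only on demand is familiar from first-passage kinetic MC [15].

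## III. Results

### A. Volume of the envelope

**Theorem 1.**

(i) *For any polytope and balls as in Sec. II C,*

$$
A\subset E\subset P,\qquad |E|=\sum_{v\in\mathcal V}|E_v|\le2^d|A|.\tag{5}
$$

(ii) *The procedures of Sec. II E are samplers for $A_i$, and $W_i\le\kappa|A_i|$ in every configuration. Here $\kappa=2^d$ for a polyhedral trial region and $\kappa=3\cdot2^d$ for a ball.*

*Proof.* (i) Let $z\in A$, and choose $j$ with $z\in V_j$. Write $z=\sum_v\lambda_vv$ as a convex combination of the vertices of $V_j$. Then

$$
\sum_v\lambda_v|v-y_j|^2=|z-y_j|^2+\sum_v\lambda_v|v-z|^2.
$$

Since $\phi=f_j$ on $V_j$, this gives $\sum_v\lambda_vh_v(z)=f_j(z)\ge0$. Some vertex therefore has $h_v(z)\ge0$, and that vertex belongs to $\mathcal V$.

Now let $v$ maximize $h_v(z)$ over $\mathcal V$, so that $z\in D_v$. For every ball $k$,

$$
2\left[(z-y_k)\cdot(v-y_k)-R_k^2\right]=f_k(z)+f_k(v)-|z-v|^2\ge h_v(z)\ge0.
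$$

Hence $z\in E_v$, which proves $A\subset E$. Two different sets $D_v$ and $D_w$ meet only in the hyperplane $h_v=h_w$, so $|E|=\sum_v|E_v|$.

To bound the volume, shrink each $E_v$ by a factor of two toward $v$. For $z\in E_v$, the midpoint $m=(z+v)/2$ lies in $P$. The inequality $|a+b|^2\ge4\,a\cdot b$ gives

$$
|m-y_k|^2\ge(z-y_k)\cdot(v-y_k)\ge R_k^2
$$

for every $k$. Thus $(v+E_v)/2\subset A$.

These shrunken sets are disjoint. Indeed, for $z\in D_v$ and $z'\in D_w$,

$$
0\le[h_v(z)-h_w(z)]-[h_v(z')-h_w(z')]=2(z-z')\cdot(v-w).
$$

If $z+v=z'+w$, the right side equals $-2|v-w|^2$, which forces $v=w$. Therefore $2^{-d}\sum_v|E_v|\le|A|$.

(ii) For a polytope the claim follows from (i), and $E\subset P$ gives $W_i\le|C|$.

For the ball, the first branch returns density $1/W_i$ on $A_i\cap\Pi$. A point $z\in A_i\setminus\Pi$ has $|z|>r$, so its image satisfies $|w|<1/r$ and lies in $A'\subset E'$. The Jacobian of the inversion is $dz=|w|^{-2d}dw$. The second branch therefore returns density $1/W_i$ on $A_i\setminus\Pi$, which proves Eq. (1).

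The inversion maps $A'$ into $A_i$, and $|w|\le r^{-2}$ on $A'$. Hence $|A_i|\ge r^{4d}|A'|$, and (i) gives

$$
W_i\le2^d\left(|A_i\cap\Pi|+|A'|\right)\le2^d(1+r^{-4d})|A_i|\le3\cdot2^d|A_i|.
$$

Switching to an ordinary trial only lowers the weight. ∎

Two ingredients of this proof are classical. The balls $h_v\ge0$ and the half-size cells occur in Edelsbrunner's work on unions of balls and the mixed complex [16], and the disjointness argument is Minty's [17]. The envelope (2) and the bound (5) appear to be new.

A bounding rectangle has no such guarantee. Take equal disks of radius $\sigma$ and let $0<\ell\le s\le\sigma$. Surround a disk at the origin by four disks at $(0,\pm2\sigma)$ and $(\pm(2\sigma+\ell),0)$. Its allowed points satisfy $|z_2|\le z_1^2/(3\sigma)$ and $|z_1|\le2\ell$, so $|A_i|\le4\ell^3/\sigma$. They include the segment $z_2=0$, $|z_1|\le\ell$. After a rotation by $45^\circ$, any axis-parallel rectangle containing $A_i$ has area at least $2\ell^2$. Moving this disk by the rectangle method of Ref. [5] takes at least $\sigma/(2\ell)$ trials on average, which diverges as $\ell\to0$. Our sampler needs at most 12.

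### B. Time evolution

**Theorem 2.**

(i) *From any initial configuration, the accepted moves and their times in the algorithm of Sec. II B have the same joint distribution as in the standard method.*

(ii) *If the rattlers are caged, the algorithm of Sec. II F gives the exact joint distribution of the backbone trajectory and of the full configurations at any finite set of prescribed times.*

*Proof.* (i) Geometric waiting times are equivalent to running steps 2–4 with probability $q$ at each time step. By Eq. (1), the probability that particle $i$ moves into a set $S$ in one time step is

$$
q\,\frac{W_i}{W}\,\frac{|S\cap A_i|}{W_i}=\frac{|S\cap A_i|}{N|C|}.
$$

This is the transition probability of the standard method. In continuous time the same calculation gives the rate $|S\cap A_i|/|C|$.

(ii) Give each particle an independent Poisson process of points $(t,z)$ in time and space, with intensity $dt\,dz/|C|$. The standard dynamics moves particle $i$ to $z$ at such a point exactly when $z\in A_i$. For a backbone particle only points in $G_i$ can matter, and these are the points that its sampler produces.

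Between two refreshes of a rattler $k$, no backbone move affects the shadows within $2s$ of its stored position. By condition (4) and induction over the moves, $G_k$ stays constant during this interval, and every Poisson point of $k$ in $G_k$ is accepted. The true position at time $t$ is therefore the last such point in $(t_k,t]$, or the stored position if there is none. In particular, it is within $s$ of the stored position, so only refreshed rattlers can block a backbone move.

The interval $(t_k,t]$ and the set $G_k$ are determined by randomness already used, and the points of $k$ in this interval have not been examined. Conditionally on everything used so far, they still form a Poisson process. By Eq. (1), the refresh generates its points in $G_k$ in reverse order and stops at the first one. It therefore returns the true position with the correct conditional distribution. ∎

### C. Efficiency

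Let $K(t)$ be the expected number of moves accepted by the standard method up to time $t$. In continuous time, also put

$$
K_B(t)=\mathbb E\int_0^t\sum_{i\in B}\frac{|G_i|}{|C|}\,dt'.
$$

This is the expected number of backbone trials that are not blocked by the backbone.

**Theorem 3.**

(i) *For every initial configuration, the algorithm of Sec. II B reaches time $t$ at expected cost $O(N+K(t))$.*

(ii) *If the rattlers are caged, the algorithm of Sec. II F reaches time $t$ and outputs $n$ full configurations at expected cost $O((n+1)N+K_B(t))$.*

*Proof.* (i) Preparation costs $O(N)$. By Theorem 1, $q$ is at most $\kappa$ times the acceptance probability in every configuration. Summing over time steps shows that samplers are run at most $\kappa K(t)$ times on average. The same comparison holds for the rates in continuous time. Each selection and each run has constant expected cost. Each accepted move rebuilds a bounded number of samplers and changes a bounded number of weights.

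(ii) In the same way, the backbone samplers are run at most $\kappa K_B(t)$ times on average. Stored positions are within $s$ of true positions, which form a packing. Each returned point therefore triggers a bounded number of refreshes. A refresh stops no later than the first success of its sampler, so it needs at most $\kappa$ runs on average, however long the elapsed time is. Each full configuration adds $O(N)$. ∎

Part (i) is optimal up to a constant factor among algorithms that read the configuration and write the trajectory. We now show that part (ii) can be far smaller.

Let $C$ be the ball of radius $s$. Consider a packing with centers $x_i^*$ and a nonempty backbone, satisfying three conditions.

- **(J1)** The backbone is jammed to first order. That is, if vectors $u_i$ satisfy $n_{ij}\cdot(u_i-u_j)\ge0$ at every backbone contact, then they are all equal. Here $n_{ij}$ is the unit vector from $x_j^*$ to $x_i^*$.
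- **(J2)** Every nonzero displacement of one backbone particle by at most $s$ creates an overlap within the backbone.
- **(J3)** No rattler touches the backbone. The set $H_k$ of positions within $3s$ of $x_k^*$ at which rattler $k$ overlaps no backbone particle has diameter less than $s$. For $k\ne l$, the distance between $H_k$ and $H_l$ exceeds $\sigma_k+\sigma_l$.

An example is the close-packed triangular lattice of disks of radius $\sigma$, with $s=\sigma/10$ and with disks of radius slightly below $(2/\sqrt3-1)\sigma$ in its holes. To check (J1), note that the quantities $n_{ij}\cdot(u_i-u_j)$ sum to zero along each closed lattice row, so they all vanish. Rigidity of the triangles and periodicity then leave only translations. Condition (J2) follows from the six contacts of each disk. Condition (J3) holds because $H_k$ shrinks to the center of its hole as the small radius approaches the stated value.

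**Theorem 4.** *Start from a packing satisfying (J1)–(J3), with all radii multiplied by $1-\varepsilon$. There are constants $\varepsilon_0,c_1,c_2>0$, depending on the packing and on $s$, such that for $0<\varepsilon<\varepsilon_0$ the rattlers are caged and, for all $t$,*

$$
K_B(t)\le(4c_1\varepsilon/s)^d\,Nt,\qquad K(t)\ge c_2N_Ft.\tag{6}
$$

*Proof.* We first confine the backbone by the usual linearization near jamming [18]. For backbone displacements $u_i$, put $\|u\|=\min_a\max_{i\in B}|u_i-a|$. By (J1) and compactness modulo translations, there is $c>0$ such that every $u$ has a contact with $n_{ij}\cdot(u_i-u_j)\le-c\|u\|$.

At a contact put $R=\sigma_i+\sigma_j$. Absence of overlap means $|Rn_{ij}+u_i-u_j|\ge(1-\varepsilon)R$, which implies

$$
n_{ij}\cdot(u_i-u_j)\ge-\varepsilon R-\frac{|u_i-u_j|^2}{2R}\ge-2\varepsilon\sigma_{\max}-\frac{\|u\|^2}{\sigma_{\min}}.
$$

Put $\delta=c\sigma_{\min}/2$ and $c_1=4\sigma_{\max}/c$. For a backbone without overlaps, the two inequalities give

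$$
\|u\|\le\delta\quad\Longrightarrow\quad\|u\|\le c_1\varepsilon.\tag{7}
$$

Choose $\eta\in(0,\delta]$ so small that the diameter and distance conditions of (J3) still hold when each $H_k$ is enlarged by $\eta$. Call the backbone *close* if $|u_i-a|\le c_1\varepsilon$ for some $a$ and all $i\in B$. For a close backbone, let $H_k'$ be the set of positions within $3s$ of $x_k^*+a$ at which $k$ overlaps no backbone particle. For all sufficiently small $\varepsilon$, every close backbone has two properties:

(a) $G_i$ lies within $\eta$ of $x_i^*+a$ for each $i\in B$;

(b) $H_k'$ lies within $\eta$ of $H_k+a$ for each $k\in F$.

Otherwise, subtract $a$ and take a convergent sequence of offending points as $\varepsilon\to0$. Absence of overlap is a closed condition, so the limit contradicts (J2) or the definition of $H_k$.

We show by induction over the moves that the backbone remains close and that $x_k\in H_k'$. Both statements hold initially. By (b), $H_k'$ has diameter less than $s$ and lies within $s$ of $x_k^*+a$. Hence $G_k=H_k'$ wherever $k$ sits in this set. The distance condition gives $A_k=G_k$. Thus condition (4) holds, and moves of rattlers preserve the induction hypothesis.

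Now place a backbone particle $i$ at any point of $G_i$. By (a), the new displacements satisfy $\|u\|\le\delta$. By Eq. (7), the new backbone is close, with some translation $a'$. Another backbone particle has not moved, so $|a'-a|\le2c_1\varepsilon$. It follows that $i$ was displaced by at most $4c_1\varepsilon$. Each rattler is within $s+2c_1\varepsilon\le3s$ of $x_k^*+a'$, so it lies in its new set $H_k'$ if the move is accepted. This completes the induction.

We have shown that $|G_i|/|C|\le(4c_1\varepsilon/s)^d$ for $i\in B$, which is the first bound. Since no rattler touches the backbone in the original packing, $A_k=H_k'$ contains a ball of fixed radius about $x_k^*+a$ for small $\varepsilon$. This gives the second bound. ∎

Without rattlers, Theorems 3 and 4 give a gain of at least order $\varepsilon^{-d}$ over the standard method in long runs. For a fixed packing, this proves the gain observed in Ref. [5] and predicted in Ref. [6], as a lower bound.

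With rattlers, any method that executes every accepted move costs at least $c_2N_F$ per unit time, however small $\varepsilon$ is. This includes the method of Ref. [5]. The cost per unit time of the algorithm of Sec. II F still falls as $\varepsilon^d$.

## IV. Summary and Discussion

We have constructed an exact RFMC method for hard spheres in any fixed dimension, with constant expected cost per accepted move in every configuration. It rests on a polyhedral envelope that overestimates the complement of a union of balls by at most a factor $2^d$. The same envelope allows the moves of caged rattlers to be skipped.

The envelope also applies to random sequential addition of equal spheres. Divide the box into cubes of side comparable to the diameter, and keep a sampler for the available part of each cube. An insertion needs at most $2^d$ runs on average and changes a bounded number of samplers. The total weight vanishes exactly when the available volume does, and by then the number of spheres is proportional to the number of cubes. Saturated packings are thus generated exactly in expected linear time in every fixed dimension. Mitchell [11] obtained deterministic linear time in the plane.

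Our bounds count exact real operations, and the cost of building an envelope grows rapidly with $d$. Rounding errors, and the density at which the method becomes faster in practice, remain to be studied. The constants in Theorem 4 depend on the packing, whereas those in Theorems 1 and 3 do not. Finally, condition (4) excludes rattlers that collide with each other or need several steps to cross their cage. These can be included in $B$, where they are simulated exactly but move by move. Absorbing Markov chains [19] may offer a way to skip their moves too.

## Appendix

We describe the selection of an index with probability $W_i/W$. The grouping and table lookup follow the ideas of Refs. [8,9]. Put $M=\lceil\log_2N\rceil+1$ and $b=\lceil\log_2M\rceil$.

1. Place each particle with $W_i>0$ in the *class* $\ell=\lceil\log_2W_i\rceil$. Let $n_\ell$ be the size of that class.
2. Place each nonempty class in the *group* $g=\ell+\lceil\log_2n_\ell\rceil$. The number $m_g$ of classes in a group is at most $M$.
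3. Let *block* $k$ consist of the groups $kb,\dots,kb+b-1$. Store its mass $S_k=\sum_gm_g2^g$ and its $b$ counts, encoded as one integer in base $M+1$. Store also $S=\sum_kS_k$ and $W$.

For every possible nonzero list of counts, prepare an alias table [20] that selects a group of the block in proportion to $m_g2^g$ in constant time. The table does not depend on $k$. The total preparation cost is $O(b(M+1)^b)=O(N)$.

Classes and groups are arrays, with deletion by exchange with the last entry. Nonempty classes, groups, blocks and spatial cells are located by hashing their integer labels. With $\alpha$ uniform on $(0,1)$, the hash function $k\mapsto\lfloor N(\alpha k\bmod1)\rfloor$ has collision probability at most $2/N$. A change of weight affects at most two classes, four groups and four blocks, so its amortized expected cost is constant.

To draw an index, first select a block with probability $S_k/S$ by scanning downward from $k_0=\lfloor b^{-1}\log_2S\rfloor$. All higher blocks are empty. Since $S_k\le2^{(k+2)b}$ and $S\ge2^{k_0b}$, we have $S_{k_0-j}/S\le2^{2-j}$ for $j\ge2$. The expected length of the scan is therefore bounded.

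Next select a group from the alias table, a uniform class in that group, and a uniform particle $i$ in that class. Keep $i$ with probability $W_in_\ell/2^g$, which lies in $(1/4,1]$, and otherwise repeat the draw. One attempt yields $i$ with probability

$$
\frac{m_g2^g}{S}\cdot\frac1{m_g}\cdot\frac1{n_\ell}\cdot\frac{W_in_\ell}{2^g}=\frac{W_i}{S}.
$$

The result has the required distribution, and at most four attempts are needed on average.
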